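# An even–odd proof of the Moerman–Rot theorem on separation and renaming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerman and Rot proved that the forgetful functor from nominal renaming sets to nominal sets has a left adjoint that turns separated products into cartesian products. They also proved the corresponding isomorphism of function spaces. We give a short proof from the definitions. Once maps that move infinitely many atoms are allowed to act, the left adjoint is ordinary extension of scalars. The product comparison map then has an explicit inverse: put the first component on the even atoms and the second on the odd atoms.

## 1. The theorem

Take $\mathbb A=\{0,1,2,\dots\}$ as the set of atoms. We use four monoids under composition:

- $E$, all maps $\mathbb A\to\mathbb A$;
- $I$, the injections in $E$;
- $\mathsf{Sb}$, the maps in $E$ that move only finitely many atoms;
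- $\mathsf{Pm}$, the bijections in $\mathsf{Sb}$.

Let $M$ be one of these. A *support* of an element $x$ of an $M$-set is a finite set $C\subset\mathbb A$ such that $mx=nx$ whenever $m,n\in M$ agree on $C$. An $M$-set is *nominal* if every element has a support. Nominal $M$-sets and equivariant maps form a category $\mathbf{Nom}_M$. The objects of $\mathbf{Nom}_{\mathsf{Pm}}$ are the *nominal sets*, and those of $\mathbf{Nom}_{\mathsf{Sb}}$ are the *nominal renaming sets*.

We need one fact about supports.

> **(S)** If $C$ supports $x$, then $mC$ supports $mx$ for every $m\in M$, and $C$ supports $f(x)$ for every equivariant $f$.

The first claim holds because $nm$ and $n'm$ agree on $C$ when $n$ and $n'$ agree on $mC$. The second holds because $mf(x)=f(mx)$.

The *separated product* $X*Y\subseteq X\times Y$ of nominal sets consists of the pairs whose components have disjoint supports. With the usual rearrangements of tuples, it makes $\mathbf{Nom}_{\mathsf{Pm}}$ symmetric monoidal, with unit the singleton $1$. The functor $-*X$ has a right adjoint, the *magic wand* $X\mathbin{-\!\!*}-$ [P]. The category $\mathbf{Nom}_{\mathsf{Sb}}$ is cartesian closed [GH], and we write $\Rightarrow$ for its exponential. These closed structures enter only in part (c) below, where they are needed for the statement.

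**Theorem** (Moerman and Rot [MR, Theorems 1–3]).

**(a)** *The forgetful functor $U\colon\mathbf{Nom}_{\mathsf{Sb}}\to\mathbf{Nom}_{\mathsf{Pm}}$ has a left adjoint $F$.*

**(b)** *The functor $F\colon(\mathbf{Nom}_{\mathsf{Pm}},*,1)\to(\mathbf{Nom}_{\mathsf{Sb}},\times,1)$ is strong symmetric monoidal, through the isomorphisms $F1\cong1$ and*
$$p=\langle F\pi_1,F\pi_2\rangle\colon F(X*Y)\longrightarrow FX\times FY.$$

**(c)** *Let $X$ be a nominal set, $Z$ a nominal renaming set, and $\epsilon$ the counit of the adjunction. Currying and transposing the composite*
$$F(X\mathbin{-\!\!*}UZ)\times FX\xrightarrow{p^{-1}}F\big((X\mathbin{-\!\!*}UZ)*X\big)\xrightarrow{F(\mathrm{ev})}FUZ\xrightarrow{\epsilon}Z$$
*gives a natural isomorphism $\phi\colon(X\mathbin{-\!\!*}UZ)\to U(FX\Rightarrow Z)$.*

## 2. Previous work and what is new

**The original proof.** Moerman and Rot construct $FX$ as a quotient of $\mathsf{Sb}\times X$ by two families of relations. A similar free extension appears in Dowek and Gabbay [DG]. The proof of (a) and (b) in [MR] uses three auxiliary results:

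1. Gabbay's theorem that $\mathsf{Pm}$-supports in a nominal renaming set are $\mathsf{Sb}$-supports [MR, Lemma 1];
2. the existence and equivariance of least supports;
3. a characterisation of equality in the quotient [MR, Lemma 4].

They show that $p$ is surjective by choosing a fresh copy of one component and assembling a substitution for it. They show that $p$ is injective by extracting two permutations from the third result and gluing them along least supports.

**The presheaf route.** Fiore and Turi [FT] gave an analogous adjunction for presheaves, and Staton [St] transferred it to sheaves. Lenke, Milius and Urbat [LMU] prove that the separated product corresponds to Day convolution. From this viewpoint one checks (b) on sets of tuples of distinct atoms and extends by colimits. This requires that every nominal set be a colimit of such sets and that $*$ preserve colimits. Both facts need proof; for instance, [SS, §2] derives them from the theory of least supports.

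**What is new.** The contribution is a simpler proof of (a) and (b). We present $FX$ by a single family of relations, which does not mention supports, and invert $p$ by one formula, (4) below. Three one-line calculations verify the formula.

The proof uses none of the three auxiliary results. It needs no choice of fresh atoms, no decomposition into orbits, and no presheaves or density argument. The only preparation is a routine lemma on extending actions, proved in full below. Part (c) follows by the standard uniqueness-of-adjoints argument, for which I claim no novelty.

**Borrowed ideas.** Extending a nominal action to maps that move infinitely many atoms is a known device; see [GMM] for permutations. Nominal $I$-sets are the *tame $M$-sets* of Sagave and Schwede [SS], whose box product is $*$. They relate it to an operadic product built from injections $\mathbb A+\mathbb A\to\mathbb A$ [SS, Proposition A.17]. That is the closest precedent I know for the use made here of the classical even–odd bijection $\mathbb A+\mathbb A\cong\mathbb A$.

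## 3. The proof

### Extending the actions

**Lemma.** *Let $(M,N)$ be $(\mathsf{Pm},I)$ or $(\mathsf{Sb},E)$. Restricting the action is an isomorphism of categories $\mathbf{Nom}_N\to\mathbf{Nom}_M$ that leaves the supports of every element unchanged.*

*Proof.* Given $u\in N$ and a finite set $C$, some $m\in M$ agrees with $u$ on $C$. For $\mathsf{Sb}$, use the identity outside $C$. For $\mathsf{Pm}$, extend the bijection $C\to uC$ to a permutation of the finite set $C\cup uC$, and use the identity elsewhere.

For an element $x$ of a nominal $M$-set, with support $C$, define
$$ux:=mx,\qquad\text{where } m\in M \text{ agrees with } u \text{ on } C.$$
This is independent of $m$ because $C$ is a support. It is independent of $C$ because one $m$ serves for the union of two supports. It extends the $M$-action, and $C$ remains a support.

To check the action law, let $v\in N$ agree with $n\in M$ on $mC$. By (S), $v(ux)=nmx$. This equals $(vu)x$, since $nm$ agrees with $vu$ on $C$.

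No other nominal $N$-action extends the $M$-action, because an $N$-support is an $M$-support and forces the displayed formula. Finally, an $M$-equivariant map $f$ is $N$-equivariant, since $f(ux)=f(mx)=mf(x)=uf(x)$ by (S). ∎

We may therefore regard $U$ as the restriction functor $\mathbf{Nom}_E\to\mathbf{Nom}_I$. The actions on $X\times Y$ and $X*Y$ are still componentwise, because the projections are equivariant.

### Even and odd atoms

Define $\ell,r\in I$ by $\ell(a)=2a$ and $r(a)=2a+1$. For $m,n\in E$, let $m\vee n\in E$ be the unique map with
$$(m\vee n)\,\ell=m,\qquad (m\vee n)\,r=n.\tag{1}$$
For $C\subseteq\mathbb A$, let $s_C\in I$ be the injection that equals $\ell$ on $C$ and $r$ outside $C$. Then $(m\vee n)s_C$ equals $m$ on $C$ and $n$ outside $C$. Hence
$$(m\vee n)\,s_C=n\qquad\text{whenever $m$ and $n$ agree on $C$.}\tag{2}$$

### Proof of (a)

For a nominal $I$-set $X$, let $FX=E\otimes_I X$. This is the quotient of $E\times X$, with classes written $m\otimes x$, by the equivalence relation generated by
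$$mi\otimes x=m\otimes ix\qquad(i\in I).$$
The monoid $E$ acts by $n(m\otimes x)=nm\otimes x$, and $F$ acts on maps by $Ff(m\otimes x)=m\otimes f(x)$.

As for any extension of scalars, $\eta(x)=\mathrm{id}\otimes x$ is $I$-equivariant. Every $I$-equivariant map $f$ from $X$ to an $E$-set has a unique $E$-equivariant extension along $\eta$, namely $m\otimes x\mapsto mf(x)$.

It remains to see that $FX$ is nominal. Let $C$ support $x$, and let $m,n\in E$ agree on $C$. Since $\ell x=s_Cx$, equations (1) and (2) give
$$m\otimes x=(m\vee n)\otimes\ell x=(m\vee n)\otimes s_Cx=n\otimes x.\tag{3}$$
So $C$ supports $\mathrm{id}\otimes x$, and by (S), $mC$ supports $m\otimes x$. ∎

### Proof of (b)

We have $p(m\otimes(x,y))=(m\otimes x,\;m\otimes y)$. We claim that its inverse is
$$\boxed{\,q(m\otimes x,\;n\otimes y)=(m\vee n)\otimes(\ell x,\,ry).\,}\tag{4}$$
The pair $(\ell x,ry)$ is separated: by (S), $\ell x$ has a support of even atoms and $ry$ has a support of odd atoms.

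*The map $q$ is well defined.* Let $i,j\in I$. The map $k=\ell i\vee rj$ is injective, and $mi\vee nj=(m\vee n)k$ by (1). Hence
$$(mi\vee nj)\otimes(\ell x,ry)=(m\vee n)\otimes(k\ell x,kry)=(m\vee n)\otimes(\ell ix,rjy).$$
So (4) respects the defining relation in each argument.

*We have $pq=\mathrm{id}$.* By (1),
$$pq(m\otimes x,\;n\otimes y)=\big((m\vee n)\otimes\ell x,\;(m\vee n)\otimes ry\big)=(m\otimes x,\;n\otimes y).$$

*We have $qp=\mathrm{id}$.* Let $x$ and $y$ have disjoint supports $C$ and $D$. Then $s_C$ agrees with $\ell$ on $C$ and with $r$ on $D$. So, by (2),
$$qp\big(m\otimes(x,y)\big)=(m\vee m)\otimes(\ell x,ry)=(m\vee m)\otimes s_C(x,y)=m\otimes(x,y).$$

Thus $p$ is an equivariant bijection, and hence an isomorphism. It is natural because the projections are. By (3) with $C=\varnothing$, the set $F1$ is a singleton.

Finally, the associativity, symmetry and unit diagrams for $p$ all end in a cartesian product. Along either path, each component is $F$ applied to the same projection, so the diagrams commute. ∎

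### Proof of (c)

By (a) and (b), there are bijections, natural in the nominal sets $W,X$ and in $Z$:
$$
\begin{aligned}
\operatorname{Hom}(W,\,X\mathbin{-\!\!*}UZ)
&\cong\operatorname{Hom}(W*X,\,UZ)\\
&\cong\operatorname{Hom}(F(W*X),\,Z)\\
&\cong\operatorname{Hom}(FW\times FX,\,Z)\\
&\cong\operatorname{Hom}(FW,\,FX\Rightarrow Z)\\
&\cong\operatorname{Hom}(W,\,U(FX\Rightarrow Z)).
\end{aligned}
$$
By the Yoneda lemma, the image of the identity of $W=X\mathbin{-\!\!*}UZ$ is an isomorphism, natural in $X$ and $Z$. The successive images of this identity are $\mathrm{ev}$, then $\epsilon\circ F(\mathrm{ev})$, then $\epsilon\circ F(\mathrm{ev})\circ p^{-1}$, then its curried form, and finally $\phi$. ∎

This completes the proof of the theorem.

## 4. Complements

Nothing in this section is needed above. It recovers the concrete description of $F$ in [MR] and the consequences for automata drawn there.

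### The original presentation

Moerman and Rot use the quotient $F_0X$ of $\mathsf{Sb}\times X$ by the relations

- $[mg,x]=[m,gx]$ for $g\in\mathsf{Pm}$;
- $[m,x]=[n,x]$ when $m$ and $n$ agree on a support of $x$.

Both are stable under left multiplication, so $F_0X$ is an $\mathsf{Sb}$-set. It is nominal by the second relation and (S).

By (3), $[m,x]\mapsto m\otimes x$ is a well-defined equivariant map $F_0X\to FX$, natural in $X$. By (a), the $\mathsf{Pm}$-equivariant map $x\mapsto[\mathrm{id},x]$ extends to an equivariant map $FX\to F_0X$. The two composites fix the generators $[\mathrm{id},x]$ and $\mathrm{id}\otimes x$, so they are identities. The theorem therefore holds for their functor and their maps $p$ and $\phi$.

### Separated languages and automata

For a nominal set $X$, put $X^{(0)}=1$ and $X^{(n+1)}=X^{(n)}*X$. The set of *separated words* is $X^{(*)}=\coprod_n X^{(n)}$.

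**Corollary** ([MR, Corollary 3 and Proposition 3]). *Let $\Sigma$ and $Z$ be nominal renaming sets, and suppose that every element of $\Sigma$ has a support of size at most one. Then:*

1. *$U\Sigma\mathbin{-\!\!*}UZ\cong U(\Sigma\Rightarrow Z)$, naturally;*
2. *every $\mathsf{Pm}$-equivariant map $(U\Sigma)^{(*)}\to UZ$ extends uniquely to an $\mathsf{Sb}$-equivariant map $\Sigma^*\to Z$.*

*Proof.* On a set of size at most one, any $m\in E$ agrees with some $i\in I$. So in $FU\Sigma$, equation (3) gives $m\otimes x=i\otimes x=\eta(ix)$. Thus $\eta$ is surjective. Since $\epsilon\eta=\mathrm{id}$, the counit $\epsilon\colon FU\Sigma\to\Sigma$ is an isomorphism. Now (c) gives the first claim.

As a left adjoint, $F$ preserves coproducts, so (b) gives
$$F\big((U\Sigma)^{(*)}\big)\cong\coprod_n(FU\Sigma)^n\cong\Sigma^*.$$
This isomorphism sends $\eta(w)$ to $w$. The second claim is therefore the universal property in (a). ∎

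Suppose a nominal Moore automaton over such an alphabet accepts an $\mathsf{Sb}$-equivariant language $L\colon\Sigma^*\to Z$. Restrict its transition function to separated pairs of a state and a letter. Runs on separated words are unchanged, so the resulting separated automaton accepts the restriction of $L$ to those words. By the corollary, $L$ is the unique $\mathsf{Sb}$-equivariant extension of that restriction. This is the representation result [MR, Proposition 4].

### Two by-products

Applying $\epsilon$ to (3), with $X=UZ$, shows that every $\mathsf{Pm}$-support in a nominal renaming set $Z$ is an $\mathsf{Sb}$-support. So Gabbay's theorem, an input to the original proof, is a consequence of this one.

The verification of (4) never uses that supports are finite. If supports of any size are allowed in the definition of $*$, the same calculations prove
$$E\otimes_I(X*Y)\cong(E\otimes_IX)\times(E\otimes_IY)$$
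for arbitrary $I$-sets $X$ and $Y$.
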